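\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A capacity criterion for rough and differentiable stochastic waves with fractional-colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
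\maketitle

\begin{abstract}
We bound the hitting probabilities of the linear stochastic wave equation with fractional-colored noise above and below by one and the same capacity. For rough solutions it is a Riesz capacity. For differentiable solutions, in spatial dimension at least two, it is an explicit capacity on positions and gradients, and in general no radial kernel can replace it. Every Hurst index and arbitrary compact space-time targets are allowed. We also show that the estimate fails in each of the two cases that we exclude.
\end{abstract}

\section{Introduction}

Most estimates on hitting probabilities for stochastic partial differential equations have a capacity on one side and a Hausdorff measure on the other, so they do not identify the polar sets. We close this gap for the system
\begin{equation}\label{system}
\frac{\partial^2u_i}{\partial t^2}(t,x)=\Delta u_i(t,x)+\dot W_i(t,x),\qquad t>0,\ x\in\R^d,\ i=1,\dots,k,
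\end{equation}
with zero initial data. The noises $W_i$ are independent. They are fractional in time with index $H\in(0,1)$, and their spatial spectral measure is $|\xi|^{\beta-d}d\xi$. We assume $0<\beta<d\wedge(2H+1)$, the existence condition found in \cite{Da} for $H=\frac12$ and in \cite{BT} for $H>\frac12$. Put
\[
N=d+1,\qquad \alpha=\frac{2H+1-\beta}{2}\in\Big(0,\frac32\Big).
\]

For $H>\frac12$ and $\alpha<1$, Clarke De la Cerda and Tudor \cite{CT} used the criterion of \cite{BLX} to prove
\begin{equation}\label{old}
c\,\Capa_{k-N/\alpha}(A)\le \PP\big(u(I\times J)\cap A\ne\emptyset\big)\le C\,\cH_{k-N/\alpha}(A),
\end{equation}
where $I\times J$ is a space-time box and $\cH_a$ is Hausdorff measure. The case $H=\frac12$ is in \cite{DS}. Later work extended such bounds to general gauges \cite{HS}. It also proved the polarity of points in the critical dimension, for waves with $H=\frac12$ and $\beta\ge1$ in \cite{DMX} and for further Gaussian fields in \cite{HLX}. Local nondeterminism and local times of (\ref{system}) are studied in \cite{LX,Lee}. Upper bounds by a capacity are known in the presence of a Markov structure: see \cite{BPP,KX} for Brownian motion, \cite{KS} for the Brownian sheet, and \cite{DN} for hyperbolic equations driven by that sheet. The characterization of polar sets for other Gaussian fields is described as open in \cite{HLX}.

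We work under the condition
\begin{equation}\label{A}
\alpha<1,\qquad\text{or}\qquad \alpha>1\ \text{ and }\ d\ge2 .
\end{equation}
If $\alpha<1$, we replace the Hausdorff measure in (\ref{old}) by $\Capa_{k-N/\alpha}(A)$. Our main concern is the range $\alpha>1$, which (\ref{old}) does not reach. There $u$ is of class $C^1$, and whether a set is hit depends on the directions from which it is approached. We therefore follow the triple $(z,y,G)=(z,u(z),\nabla u(z))$, where $z=(t,x)$. We prove that it meets a compact set with probability comparable to the capacity of that set for the kernel
\begin{equation}\label{kinetic}
\frac1{|z-z'|^{k\alpha+kN(\alpha-1)}}\exp\left(-\frac{|y-y'-\frac12(G+G')(z-z')|^2}{|z-z'|^{2\alpha}}-\frac{|G-G'|^2}{|z-z'|^{2\alpha-2}}\right).
\end{equation}
This kernel is a multiparameter fractional analogue of the transition density of Kolmogorov's diffusion. Theorems \ref{main} and \ref{box} give the precise statements. Condition (\ref{A}) cannot be dropped from Theorem \ref{main} (Proposition \ref{sharp}). We do not obtain a substitute criterion in the two excluded cases.

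The upper bound uses neither a Markov property nor strong local nondeterminism. Consider the set of polynomials that can be added to the field to produce a hit. We show that the $L^2(\Omega)$ norm of its volume is subadditive with a quadratic gain, and we convert the gains into a measure of bounded potential. Several ingredients come from earlier work. Relating hitting to the volume of a difference set is an idea of Kahane \cite{Ka}. Flows on trees are used in the spirit of Lyons \cite{Ly}, and quadratic overlap recursions occur for random Cantor sets in \cite{VV}. Our plane-wave comparison is close to the local nondeterminism of \cite{LX,Lee}. The lower bound is the usual second moment argument.

Section 2 introduces the noise, the capacity and the solution. Section 3 estimates the increments of the solution and compares it with a superposition of plane waves. Section 4 contains the results on hitting probabilities.

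\section{Preliminaries}

Fix $0<t_0<T$ and $M\ge1$. Let $U_0=[t_0,T]\times[-M,M]^d$ and $U=[t_0/2,T+1]\times[-M-1,M+1]^d$. Positive constants $c,C$ may depend on these data, on $d,k,H,\beta$, and on the field under consideration. They never depend on the target sets, the measures, or the scales. For two points $z,z'\in\R^N$ we write $r=|z-z'|$ and $\bar z=(z+z')/2$.

\subsection{The Hilbert space of the noise}

The complexified Hilbert space $\cH$ of fractional Brownian motion (fBm) has norm $\|\varphi\|_\cH^2=c_H\int|\widehat\varphi(\tau)|^2|\tau|^{1-2H}d\tau$. If $\mathcal F$ is the Fourier transform in space, each component of the noise satisfies
\[
\E\,W_i(g)^2=\int_{\R^d}\|\mathcal Fg(\cdot,\xi)\|_\cH^2\,|\xi|^{\beta-d}d\xi .
\]
Splitting the integral at $|\tau-\omega|=\omega/2$ gives
\begin{equation}\label{elem}
\int_\R(1+|\tau-\omega|)^{-2}|\tau|^ad\tau\le C(1\vee\omega)^a\qquad(|a|<1,\ \omega\ge0).
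\end{equation}
By scaling, it follows that
\begin{equation}\label{interval}
\|1_{(t,t+h)}e^{\pm i\omega\,\cdot}\|_\cH^2\le Ch\,(\omega\vee h^{-1})^{1-2H}.
\end{equation}
We also use the duality bound
\begin{equation}\label{dual}
\Big|\int\varphi f\Big|^2\le C\|\varphi\|^2_\cH\int|\widehat f(\tau)|^2|\tau|^{2H-1}d\tau .
\end{equation}

\subsection{Potential theory on the space of jets}

Let $n=0$ if $\alpha\le1$ and $n=1$ if $\alpha>1$. Put
\[
\gamma=\alpha-n,\qquad D=k\alpha+nkN\gamma .
\]
Note that $\gamma<\frac12$ when $n=1$. Let $\cP$ be the space of polynomial maps $\R^N\to\R^k$ of degree at most $n$. It carries the Euclidean norm $|p|$ and the Lebesgue measure $|S|$ of the coefficients. The Taylor polynomial of order $n$ of $f$ at $z$ is $\T_zf\in\cP$. A \emph{jet} is a pair $\zeta=(z,p)\in\R^N\times\cP$. When $n=0$, we simply have $\cP=\R^k$ and $\T_zf=f(z)$.

Define the Euclidean norms
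\[
\|p\|_{z,s}^2=s^{-2\alpha}\big(|p(z)|^2+s^2|\nabla p|^2\big).
\]
Their unit balls have volume $cs^D$, and
\begin{equation}\label{norms}
\|p\|_{z',s'}\le C(s/s')^\gamma\|p\|_{z,s}\qquad\text{if } s\le s'\text{ and } |z-z'|\le s'.
\end{equation}
Consequently
\[
\rho(\zeta,\zeta')=r+|(p-p')(\bar z)|^{1/\alpha}+|\nabla(p-p')|^{1/\gamma}
\]
is a continuous quasi-metric on jets. Its balls of radius $s$ have volume $cs^{N+D}$, so it is doubling. Diameters of sets of jets refer to $\rho$, as does the closed $\varepsilon$-neighborhood $F^\varepsilon$ of a set $F$.

By a \emph{density} we mean a bounded, compactly supported probability density on $\R^N\times\cP$. For $\lambda>0$ let
\[
K_\lambda(\zeta,\zeta')=r^{-D}\exp\big(-\|p-p'\|^2_{\bar z,r}/\lambda\big),\qquad
\cE_\lambda(f)=\iint K_\lambda(\zeta,\zeta')f(\zeta)f(\zeta')\,d\zeta\,d\zeta' .
\]
These energies are finite, because $\int K_\lambda\,dp'$ depends only on $\lambda$. For $n=1$, $K_1$ is the kernel (\ref{kinetic}). The capacity of a compact set $F$ of jets is
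\[
\cC(F)=\lim_{\varepsilon\downarrow0}\ \sup\big\{1/\cE_1(f):\ f\text{ is a density supported in }F^\varepsilon\big\}.
\]
Using densities on neighborhoods accounts for the singularity of the kernel at $z=z'$. For compact $E\subset\R^N$ and $A\subset\R^k$, put
\[
F_s(E,A)=\{(z,p):z\in E,\ p(z)\in A,\ |\nabla p|\le s\},\qquad
\cC^*(A)=\cC\big(F_1([0,1]^N,A)\big).
\]

Finally, $\Capa_a(A)$ is the reciprocal of the least energy of a probability measure on $A$ for the kernel $|y-y'|^{-a}$ if $a>0$, $\log(N_0/|y-y'|)$ if $a=0$, and $1$ if $a<0$. Here $N_0$ is a large constant.

\subsection{The solution}

The mild solution of (\ref{system}) is $u_i(z)=W_i(G_z)$, where
\[
\mathcal FG_z(s,\xi)=g_z(s,\xi):=1_{(0,t)}(s)\,\frac{\sin((t-s)|\xi|)}{|\xi|}\,e^{-i\xi\cdot x}.
\]
The first bound in (\ref{gbounds}) below shows that it is well defined for every $H\in(0,1)$.

\section{Regularity of the solution}

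In this section $\alpha\ne1$. Let $X$ be a centered Gaussian field on $U$ with $k$ i.i.d.\ components, of class $C^n$ in mean square. Put $\Delta_X=\T_zX-\T_{z'}X$. We call $X$ \emph{admissible} if $\E\|\Delta_X\|_{\bar z,r}^2\le C$ for all $z\neq z'$. We call it \emph{nondegenerate} if, in addition, the covariance of $\Delta_X$ relative to $\|\cdot\|_{\bar z,r}$ is at least $c\,\mathrm{Id}$.

An admissible field has a $C^n$ version by Kolmogorov's theorem. By (\ref{norms}), Dudley's entropy bound and Gaussian concentration, we have, uniformly in $z$ and $s$,
\begin{equation}\label{osc}
\E\,e^{c\,O_X(z,s)^2}\le2,\qquad O_X(z,s):=\sup_{z'\in U,\ |z'-z|\le s}\|\T_{z'}X-\T_zX\|_{z,s}.
\end{equation}

\subsection{Joint regularity}

\begin{prop}\label{reg}
The solution $u$ is admissible.
\end{prop}

\pf Write $\omega=|\xi|$ and $\langle\omega\rangle=1\vee\omega$. Each component of $\nabla_zg_z$ is a combination, with bounded coefficients independent of $z$, of the two functions $1_{(0,t)}(s)e^{\mp i\omega s}e^{i(\pm\omega t-\xi\cdot x)}$. Thus (\ref{interval}) gives, for $0<t\le T+1$,
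\begin{equation}\label{gbounds}
\|g_z\|_\cH^2\le C\langle\omega\rangle^{-1-2H},\qquad \|\nabla g_z\|_\cH^2\le C\langle\omega\rangle^{1-2H}.
\end{equation}
(For $\omega\le1$, the first bound follows by integrating the second in $t$.) It also gives
\[
\|\nabla g_z-\nabla g_{z'}\|^2_\cH\le C\big(r^2\omega^2\langle\omega\rangle^{1-2H}+r^{2H}\big)\qquad(\omega\le1/r).
\]
In particular,
\begin{equation}\label{incr}
\E|u(z)-u(z')|^2\le C\int_0^\infty\min(1,r^2\langle\omega\rangle^2)\langle\omega\rangle^{-1-2H}\omega^{\beta-1}d\omega,
\end{equation}
which is at most $Cr^{2\alpha}$ if $\alpha<1$.

If $\alpha>1$, then $\int_0^\infty\langle\omega\rangle^{1-2H}\omega^{\beta-1}d\omega<\infty$, so $u$ is $C^1$ in mean square. Moreover
\[
\E|\nabla u(z)-\nabla u(z')|^2\le C\int_0^{1/r}(r^2\omega^{3-2H}+r^{2H})\omega^{\beta-1}d\omega+C\int_{1/r}^\infty\omega^{\beta-2H}d\omega\le Cr^{2\gamma}.
\]
Taylor's formula on the segments from $z$ and $z'$ to $\bar z$ then gives $\E|\Delta_u(\bar z)|^2\le Cr^{2\alpha}$. \qed

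\subsection{Comparison with plane waves}

Let $b$ be a two-sided fBm of index $\gamma$. Put $B=b$ if $n=0$, and $B(s)=\int_0^sb(v)dv$ if $n=1$. Given a finite measure $\sigma$ on $\{\theta\in\R^N:|\theta|\le2\}$, consider the Gaussian field on $\R^N$ whose $k$ independent components have covariance
\begin{equation}\label{ridge}
\int\E[B(\theta\cdot z)B(\theta\cdot z')]\,\sigma(d\theta).
\end{equation}
We need two such fields. For the field $V$, $\sigma$ is uniform on $\{1\}\times S^{d-1}$. For the field $Y$, $\sigma$ is the counting measure on $2N-1$ unit vectors, any $N$ of which are linearly independent.

\begin{lemma}\label{nondeg}
The field $Y$ is nondegenerate. Under (\ref{A}), so is $V$.
\end{lemma}

\pf Consider one component and put $h=z-z'$. If $n=0$, the increment has variance $\int|\theta\cdot h|^{2\alpha}d\sigma\asymp r^{2\alpha}$, since no linear hyperplane carries $\sigma$.

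If $n=1$, the Taylor polynomial at $z$ of $w\mapsto B(\theta\cdot w)$ is
\begin{equation}\label{taylor}
w\mapsto\int_0^{\theta\cdot z}(\theta\cdot w-v)\,db(v).
\end{equation}
The variable $\int_0^1(v-\frac12)db(v)=\frac12b(1)-\int_0^1b$ is uncorrelated with $b(1)$ and has variance $c_\gamma=\frac{1-\gamma}{4(1+\gamma)}$. Hence $\ell_0\Delta(\bar z)+\ell_1\cdot\nabla\Delta$ has variance
\[
\int\Big(c_\gamma\ell_0^2|\theta\cdot h|^{2\alpha}+(\ell_1\cdot\theta)^2|\theta\cdot h|^{2\gamma}\Big)\sigma(d\theta).
\]
This is positive when $h\ne0$ and $(\ell_0,\ell_1)\ne0$, since no union of two linear hyperplanes carries $\sigma$. (For $V$, this is where $d\ge2$ is used.) Homogeneity and compactness give uniform two-sided bounds. \qed

\begin{prop}\label{decomp}
Let $\Pi$ be a standard Gaussian element of $\cP$. There are $\kappa>0$ and an admissible field $R$, with $\Pi,V,R$ independent, such that $u$ has the same law on $U$ as $\kappa\Pi+\kappa V+R$.
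\end{prop}

\pf Let $\Lambda(\phi)=\sum_jc_j\phi(z_j)$ be a finite real combination with $z_j\in U$. Put $g=\sum_jc_jg_{z_j}$ and $v^2=\Var\Lambda(u_1)$.

For $\phi\in C_c^\infty((0,\infty)\times\R^d)$, Duhamel's formula gives
\[
\Lambda(\phi)=(2\pi)^{-d}\iint\overline{g(s,\xi)}\,\mathcal F(\partial_s^2-\Delta)\phi(s,\xi)\,ds\,d\xi .
\]
Apply (\ref{dual}) and the Cauchy--Schwarz inequality in $\xi$. The weight $|\tau|^{2H-1}|\xi|^{d-\beta}$ is locally integrable and of polynomial growth. Inserting a fixed cutoff, we obtain, for every smooth $\phi$,
\begin{equation}\label{smooth}
|\Lambda(\phi)|\le Cv\,\|\phi\|_{C^l},
\end{equation}
where $l$ is fixed and the norm is taken on a fixed bounded neighborhood of $U$. In particular $\Var\Lambda(\Pi_1)\le Cv^2$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,t_0/4]$ and to $1$ on $[t_0/2,\infty)$. Duhamel's formula for $\chi(t)e^{i\omega t}$, with $\omega=|\xi|$, gives
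\[
\Lambda\big(e^{i(\omega t-\xi\cdot x)}\big)=\int g(s,\xi)\big(\chi''(s)+2i\omega\chi'(s)\big)e^{i\omega s}ds .
\]
By (\ref{dual}) and (\ref{elem}), for $\omega\ge1$,
\begin{equation}\label{high}
\big|\Lambda\big(e^{i(\omega t-\xi\cdot x)}\big)\big|^2\le C\omega^{2H+1}\|g(\cdot,\xi)\|^2_\cH .
\end{equation}

The spectral representation of $b$ gives
\[
\Var\Lambda(V_1)=c\int\!\!\int_0^\infty\big|\Lambda\big(e^{i\omega\theta\cdot z}-1-in\omega\,\theta\cdot z\big)\big|^2\omega^{-2\alpha-1}d\omega\,\sigma(d\theta).
\]
For $\omega\le1$, the integrand is at most $Cv^2\omega^{1-2\gamma}$ by (\ref{smooth}). For $\omega\ge1$, the polynomial part contributes at most $Cv^2\omega^{-1-2\gamma}$. The exponential part has integral at most $Cv^2$ by (\ref{high}), because $2H-2\alpha=\beta-1$. Thus $\Var\Lambda(V_1)\le Cv^2$.

For small $\kappa$, the covariance of $u$ minus that of $\kappa(\Pi+V)$ is therefore positive semidefinite, and it defines $R$. Since $\Var\Lambda(R_1)\le\Var\Lambda(u_1)$ for all $\Lambda$, the field $R$ inherits admissibility from $u$. \qed

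\subsection{Conditioning on two small balls}

\begin{lemma}\label{germ}
For $z_1\ne z_2$, let $r=|z_1-z_2|$ and $\Delta_V=\T_{z_1}V-\T_{z_2}V$. Let $\cG_\eta$ be generated by the variables $\T_zV-\T_{z_i}V$ with $|z-z_i|\le\eta r$, $i=1,2$. Then
\[
\E\big\|\E[\Delta_V\,|\,\cG_\eta]\big\|_{\bar z,r}^2\longrightarrow0\quad\text{as }\eta\to0,\ \text{uniformly in }z_1,z_2 .
\]
\end{lemma}

\pf Let $L_\eta(s)$ be the closed span of the increments of $b$ within $[-\eta,\eta]$ and of those within $[s-\eta,s+\eta]$. Its elements are Wiener integrals of distributions $\varphi$ that are supported in these intervals and satisfy $\int|\widehat\varphi|^2|\tau|^{1-2\gamma}d\tau<\infty$. (Convergence in this norm implies convergence as tempered distributions.) A distribution supported in $\{0,s\}$ has an exponential polynomial as Fourier transform. Since $1-2\gamma>-1$, its norm is finite only if it vanishes. So $\bigcap_\eta L_\eta(s)=\{0\}$, and the projections on $L_\eta(s)$ tend strongly to zero.

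We have $L_\eta(s')\subset L_{2\eta}(s)$ when $|s-s'|\le\eta$. By compactness, the convergence is therefore uniform in $|s|\le2$ and on compact subsets of $L^2(\Omega)$.

By self-similarity and stationarity of the increments of $b$, we may take $z_1=0$ and $r=1$. Formula (\ref{ridge}) gives an isometry $Z\mapsto(Z_\theta)$ from the Gaussian space of $V_1$ into $L^2(\sigma;L^2(\Omega))$. If $Z$ is a finite linear combination of the generators of $\cG_\eta$, then $Z_\theta\in L_{2\eta}(\theta\cdot z_2)$; for $n=1$ this follows from (\ref{taylor}). If $Z'$ is a coordinate of $\Delta_V$, the variables $Z'_\theta$ stay in a fixed compact subset of $L^2(\Omega)$. Hence, uniformly,
\[
|\E ZZ'|\le o(1)\int\|Z_\theta\|_2\,d\sigma\le o(1)\|Z\|_2 .
\]
This bounds the projection of $Z'$ on the span of the generators, which is its conditional expectation. \qed

\section{Hitting times}

We assume (\ref{A}) throughout, except in Proposition \ref{sharp}.

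\subsection{Comparison of energies}

We first show that the constant in the exponent of the kernel is immaterial. A symmetric kernel $\psi$ vanishing on the diagonal is of \emph{negative type} if $e^{-\lambda\psi}$ is positive semidefinite for all $\lambda>0$. By Schoenberg's theorem, this holds if and only if $\psi(s,0)+\psi(0,s')-\psi(s,s')$ is positive semidefinite.

\begin{lemma}\label{snow}
Let $n=1$ and
\[
\psi(s,s')=\Var\int_s^{s'}v\,db(v)=|s-s'|^{2\gamma}\Big(\tfrac14(s+s')^2+c_\gamma(s-s')^2\Big).
\]
Then $\psi^q$ is of negative type on $\R$ for all $q>1$ close enough to $1$.
\end{lemma}

\pf Let $1\le q\le q_0$, where $q_0>1$ satisfies $2\gamma q_0<1$ and $\alpha q_0<2$. Put
\[
R_q(s,s')=\psi^q(s,0)+\psi^q(0,s')-\psi^q(s,s').
\]
This kernel is homogeneous of degree $2\alpha q$ and invariant under $(s,s')\mapsto(-s,-s')$. After splitting into even and odd parts, it suffices to show that the even functions
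\[
f_q^\pm(\tau)=R_q(e^{\tau/2},e^{-\tau/2})\pm R_q(e^{\tau/2},-e^{-\tau/2})
\]
are integrable and have nonnegative Fourier transforms.

The value of $c_\gamma$ gives $\partial_s\psi(1,s)|_{s=0}=\frac{1-\gamma}2-2(1+\gamma)c_\gamma=0$. So, for $|s|\le\frac12$, $R_q(1,s)$ is the sum of $c|s|^{2\alpha q}$ and a smooth function vanishing to second order at $0$. Since $R_q(e^{\tau/2},\pm e^{-\tau/2})=e^{\alpha q\tau}R_q(1,\pm e^{-\tau})$, the functions $f_q^\pm$ and their first two derivatives decay exponentially, uniformly in $q$.

Near $0$, $f_q^\pm$ is a smooth function minus $|\tau|^{2\gamma q}g_q(\tau)$, where $g_q$ is smooth and even and $g_q(0)=1$. If $\chi$ is a cutoff equal to $1$ near $0$, then $f_q^\pm+|\tau|^{2\gamma q}\chi$ is therefore bounded in $W^{2,1}(\R)$. Consequently, uniformly in $q$,
\[
\widehat{f_q^\pm}(\omega)=2\Gamma(1+2\gamma q)\sin(\pi\gamma q)\,|\omega|^{-1-2\gamma q}+O(\omega^{-2}).
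\]
This is positive for $|\omega|\ge\omega_0$, with $\omega_0$ independent of $q$. Also $f_q^\pm\to f_1^\pm$ in $L^1$ as $q\to1$. It remains to check that $\widehat{f_1^\pm}$ is strictly positive everywhere.

The kernel $R_1/2$ is the covariance of $\int_0^sv\,db(v)$. The spectral representation of $b$ gives
\[
f_1^\pm(\tau)=c\int_0^\infty h_\pm(e^{\tau/2}x)\,h_\pm(e^{-\tau/2}x)\frac{dx}x,\qquad
h_+(x)+ih_-(x)=x^{1-\gamma}\int_0^1ve^{ivx}dv ,
\]
with $h_\pm$ real. So $\widehat{f_1^\pm}(\omega)=c\,|\int_0^\infty h_\pm(x)x^{i\omega-1}dx|^2$. With $w=1-\gamma+i\omega$, these two Mellin transforms are
\[
\frac{\Gamma(w)\cos(\pi w/2)}{2-w}\qquad\text{and}\qquad\frac{\Gamma(w)\sin(\pi w/2)}{2-w}.
\]
Neither vanishes, because $0<\operatorname{Re}w<1$. \qed

\begin{lemma}\label{doubling}
For every density $f$ and every $\lambda>0$, we have $\cE_{2\lambda}(f)\le C\cE_\lambda(f)$. Moreover, there is a constant $a_0$ such that
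\begin{equation}\label{narrow}
\cE_1(f)\le2\iint r^{-D}1_{\{\rho(\zeta,\zeta')\le a_0r\}}f(\zeta)f(\zeta')\,d\zeta\,d\zeta' .
\end{equation}
\end{lemma}

\pf Let $\cQ_\lambda(f)$ be the energy whose kernel is the probability density of $\sqrt\lambda\,\Delta_Y$ at $p-p'$. By Lemma \ref{nondeg},
\begin{equation}\label{sandwich}
c\,\cE_{c\lambda}(f)\le\lambda^{\dim\cP/2}\cQ_\lambda(f)\le C\cE_{C\lambda}(f).
\end{equation}
Plancherel's formula in the variable $p$ gives
\begin{equation}\label{planch}
\cQ_\lambda(f)=c\int_{\cP^*}\iint\widehat f(z,\ell)\,\overline{\widehat f(z',\ell)}\;e^{-\frac\lambda2\Var\ell(\Delta_Y)}\,dz\,dz'\,d\ell .
\end{equation}
The variance here is a sum of $k(2N-1)$ terms, one for each component and each direction $\theta$. Put $s=\theta\cdot z$ and $s'=\theta\cdot z'$. Each term is a nonnegative multiple of $|s-s'|^{2\gamma}$ or, by (\ref{taylor}), of $\psi(s-s_0,s'-s_0)$ for some $s_0$. By Lemma \ref{snow}, there is a single $q>1$ such that the $q$-th power of every term is of negative type.

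Let $\pi$ be the one-sided stable density with Laplace transform $e^{-x^{1/q}}$. It is continuous and positive on $(0,\infty)$, increasing near $0$, and asymptotic to $cv^{-1-1/q}$ at infinity \cite{Zo}. Hence $L^{-q}\pi(L^{-q}v)\le C_L\pi(v)$ for $L\ge1$. If $\phi^q$ is of negative type, then
\[
C_Le^{-\phi}-e^{-L\phi}=\int_0^\infty e^{-v\phi^q}\big(C_L\pi(v)-L^{-q}\pi(L^{-q}v)\big)dv
\]
is positive semidefinite. Apply this to each factor of the exponential in (\ref{planch}) and use the Schur product theorem. We get $\cQ_{L\lambda}\le C_L^{k(2N-1)}\cQ_\lambda$, and (\ref{sandwich}) gives the first assertion.

On $\{\rho>ar\}$, the norm $\|p-p'\|_{\bar z,r}$ tends uniformly to infinity with $a$, so $K_1\le o(1)K_2$ there. For large $a$ this region contributes at most $\frac12\cE_1(f)$, which proves (\ref{narrow}). \qed

\subsection{The set of shifts that produce a hit}

For an admissible field $X$ and a bounded Borel set $F\subset U\times\cP$, define
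\[
S_X(F)=\{p-\T_zX:(z,p)\in F\},\qquad \cN_X(F)=\big(\E|S_X(F)|^2\big)^{1/2}.
\]
Thus $y\in S_X(F)$ exactly when some jet of $X+y$ lies in $F$. The set of such pairs $(X,y)$ is analytic, hence universally measurable. The function $\cN_X$ is monotone and subadditive, and (\ref{osc}) gives
\begin{equation}\label{size}
\cN_X(F)\le C(\diam F)^D .
\end{equation}

\begin{lemma}\label{lower}
Let $X$ be nondegenerate, let $F\subset U_0\times\cP$ be compact, and let $\varphi:\cP\to[0,1]$ be continuous. Then
\[
\E\int_{S_X(F)}\varphi\ \ge\ c\,\cC(F)\,\inf_{(z,p)\in F}\big(\E\varphi(p-\T_zX)\big)^2 .
\]
In particular, $\E|S_X(F)|\ge c\,\cC(F)$.
\end{lemma}

\pf For a density $f$ on $F^\varepsilon$, the function $Z(y)=\int f(z,y+\T_zX)\,dz$ vanishes outside $S_X(F^\varepsilon)$. The quantity $\E\int Z^2$ is the energy of $f$ for the probability density of $\Delta_X$. It is therefore at most $C\cE_C(f)$, and so at most $C\cE_1(f)$ by Lemma \ref{doubling}. By the Cauchy--Schwarz inequality,
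\[
\Big(\int f(z,p)\,\E\varphi(p-\T_zX)\,dz\,dp\Big)^2=\Big(\E\int Z\varphi\Big)^2\le C\cE_1(f)\ \E\int_{S_X(F^\varepsilon)}\varphi .
\]
Optimize over $f$ and let $\varepsilon\to0$. The compact sets $S_X(F^\varepsilon)$ decrease to $S_X(F)$, and (\ref{size}) justifies the passage to the limit. \qed

The next lemma is the main step. Taking the $L^2$ norm of the volume allows arbitrary dependence between the two pieces of the field. This matters because they may be joined by a light ray.

\begin{lemma}\label{overlap}
Let $R$ be admissible and independent of $V$. There are $\eta,\tau_0>0$ with the following property. Let $X=L(V+\tau R)$, where $L>0$ and $0\le\tau\le\tau_0$, and let $a\ge1$. Suppose that the Borel sets $F_1,F_2\subset U\times\cP$ contain jets $\zeta_i=(z_i,p_i)$ with
\[
r=|z_1-z_2|>0,\qquad \rho(\zeta_1,\zeta_2)\le ar,\qquad \diam F_i\le\eta r .
\]
Then, with a constant $c>0$ that may depend on $a$ and $L$,
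\[
\cN_X(F_1\cup F_2)\le\cN_X(F_1)+\cN_X(F_2)-c\,r^{-D}\cN_X(F_1)\cN_X(F_2).
\]
\end{lemma}

\pf Let $\cG$ be generated by $R$ and the $\sigma$-field $\cG_\eta$ of Lemma \ref{germ}. The sets
\[
\widetilde S_i=S_X(F_i)-p_i+\T_{z_i}X
\]
are determined by $\cG$, and so are their volumes $h_i$. Let $o=|S_X(F_1)\cap S_X(F_2)|$, and let $\pi_\cG$ be the conditional density of $\Delta_X=\T_{z_1}X-\T_{z_2}X$. Fubini's theorem gives
\begin{equation}\label{fub}
\E[o\,|\,\cG]=\int_{\widetilde S_1}\int_{\widetilde S_2}\pi_\cG(y_1-y_2+p_1-p_2)\,dy_2\,dy_1 .
\end{equation}

Work with the norm $\|\cdot\|=\|\cdot\|_{\bar z,r}$. Given $\cG$, the vector $\Delta_X/L$ is Gaussian with mean $\mathbf m=\E[\Delta_V|\cG_\eta]+\tau\Delta_R$. By Lemmas \ref{nondeg} and \ref{germ}, for small $\eta$ its covariance lies between $c_1\mathrm{Id}$ and $C_1\mathrm{Id}$, where $c_1,C_1$ depend only on $V$. Put $O_i=O_{V+\tau R}(z_i,\eta r)$. By (\ref{norms}), the argument of $\pi_\cG$ in (\ref{fub}) has norm at most $C_a+CL\eta^\gamma(O_1+O_2)$. Hence
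\begin{equation}\label{ov}
\E[o\,|\,\cG]\ge c\,r^{-D}h_1h_2/\Lambda,\qquad \Lambda=\exp\Big(c_1^{-1}\big(\|\mathbf m\|+C\eta^\gamma(O_1+O_2)\big)^2\Big).
\end{equation}
By Lemma \ref{germ}, the Gaussian vector $\mathbf m$ has arbitrarily small variance when $\eta$ and $\tau_0$ are small. Together with (\ref{osc}), this lets us fix $\eta$ and $\tau_0$, independently of $a$ and $L$, so that $\E\Lambda^2\le C$.

Write $n_i=\cN_X(F_i)$, which we may assume positive. Define $s\in[0,1]$ by $\E h_1h_2=sn_1n_2$. Two applications of the Cauchy--Schwarz inequality give
\[
(sn_1n_2)^2\le\E[h_1^2h_2/\Lambda]\ \E[h_2\Lambda]\le Cn_2\,\E[h_1^2h_2/\Lambda],
\]
and the same holds with the indices exchanged. Since $(h_1+h_2-o)^2\le(h_1+h_2)^2-(h_1+h_2)o$, we deduce from (\ref{ov}) that
\[
\cN_X(F_1\cup F_2)^2\le(n_1+n_2)^2-n_1n_2\big[2(1-s)+cs^2r^{-D}(n_1+n_2)\big].
\]
By (\ref{size}), $r^{-D}(n_1+n_2)\le C$. The bracket is therefore at least $c\,r^{-D}(n_1+n_2)$, both for $s\le\frac12$ and for $s>\frac12$. Taking square roots finishes the proof. \qed

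\subsection{From overlaps to capacity}

In this subsection $X$ is as in Lemma \ref{overlap}, and $\cN=\cN_X$. For $a\ge1$ and $0<\varepsilon<1$, let
\[
L^a_\varepsilon(\zeta,\zeta')=(r\vee\varepsilon)^{-D}\,1_{\{\rho(\zeta,\zeta')\le a(r\vee\varepsilon)\}}.
\]
For a kernel $K$ and a measure $\mu$, write $K\mu(\zeta)=\int K(\zeta,\zeta')\mu(d\zeta')$, and let $|\mu|$ be the total mass.

We use the theorem of Hyt\"onen and Kairema \cite[Theorem 4.1]{HK}. In a doubling quasi-metric space there are $\delta\in(0,1)$ and finitely many systems of nested Borel partitions, with generations indexed by $j\in\mathbb Z$, such that:
\begin{itemize}
\item each cell of generation $j$ contains a ball of radius $c\delta^j$ and has diameter at most $C_0\delta^j$;
\item each ball of radius $s$ lies in a cell of diameter at most $Cs$ of one of the systems.
\end{itemize}

\begin{lemma}\label{weak}
Let $\mu$ be a finite measure on $U\times\cP$. If $L^a_\varepsilon\mu\ge1$ on a bounded Borel set $F\subset U\times\cP$, then $\cN(F)\le C_a|\mu|$.
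\end{lemma}

\pf Constants may depend on $a$. Our balls have diameter comparable to their radius. So two jets with $r>0$ and $\rho\le ar$ lie in a common cell of some generation $j$ with $c_0\delta^j\le r\le C_0\delta^j$.

Fix a large integer $l$. Each system and each residue class of generations modulo $l$ define a forest, in which the children of a cell of generation $j$ are its subcells of generation $j+l$. The number of children is bounded. Start each forest at a generation with $c_0\delta^j>1+\diam U$, and stop it at the first generation with $C_0\delta^j<\varepsilon$.

Call two children of a cell of generation $j$ \emph{separated}, written $Q'\perp Q''$, if they contain jets with $r\ge c_0\delta^j$. For $l$ large, separated children are distinct, and any two jets taken one from each satisfy
\[
c_0\delta^j/2\le r\le\rho\le C_0\delta^j,\qquad \diam Q',\ \diam Q''\le\eta r .
\]
Thus Lemma \ref{overlap} applies to their intersections with $F$.

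Attach to each forest the symmetric kernel
\[
K(\zeta,\zeta')=\varepsilon^{-D}1_{\{\rho\le a\varepsilon\}}+\sum_j\delta^{-jD}\,1\{\zeta,\zeta'\text{ lie in separated children of a cell of generation }j\}.
\]
On $U\times\cP$, the kernel $L_\varepsilon^a$ is at most $C$ times the sum of these finitely many kernels. By subadditivity of $\cN$, we may assume that $K\mu\ge c$ on $F$ for one forest.

Put $\cN_Q=\cN(F\cap Q)$. For a child $Q'$ of a cell $Q$ of generation $j$, let
\[
\vartheta(Q')=c_*\delta^{-jD}\sum_{Q''\perp Q'}\cN_{Q''}.
\]
If $c_*$ is small, then $\vartheta\le1$ by (\ref{size}), and
\begin{equation}\label{rec}
\cN_Q\le\sum_{Q'\text{ child of }Q}(1-\vartheta(Q'))\,\cN_{Q'} .
\end{equation}
To obtain (\ref{rec}), apply Lemma \ref{overlap} to the separated pair that maximizes $\cN_{Q'}\cN_{Q''}$, use subadditivity for the other children, and recall that the number of pairs is bounded.

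Set $w=1$ on the roots and $w(Q')=w(Q)(1-\vartheta(Q'))$. By (\ref{rec}), $w(Q)\cN_Q\le\sum_{Q'}w(Q')\cN_{Q'}$. Give each root $Q$ the mass $\cN_Q$. Split masses among children in proportion to $w(Q')\cN_{Q'}$, and put the mass of each leaf at a point of $F$ in that leaf. This defines a measure $\nu$ on $F$ with
\[
|\nu|\ge\cN(F),\qquad\nu(Q)\le w(Q)\cN_Q\quad\text{for every cell }Q .
\]

We claim that $K\nu\le C$ everywhere. The first term of $K$ contributes a bounded amount, since a ball of radius $a\varepsilon$ meets boundedly many leaves, each of mass at most $C\varepsilon^D$. If $Q_0\supset Q_1\supset\cdots$ are the cells of the forest that contain a given jet, the other terms contribute at most
\[
c_*^{-1}\sum_iw(Q_i)\vartheta(Q_{i+1})=c_*^{-1}\sum_i\big(w(Q_i)-w(Q_{i+1})\big)\le c_*^{-1}.
\]
This proves the claim. Finally, $c\,\cN(F)\le\int K\mu\,d\nu=\int K\nu\,d\mu\le C|\mu|$. \qed

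\begin{prop}\label{upper}
For every compact $F\subset U\times\cP$, we have $\cN(F)\le C\,\cC(F)$.
\end{prop}

\pf Consider the average of the kernel in (\ref{narrow}) over a product of two $\varepsilon$-balls centered at $\zeta_1,\zeta_2$, and put $r_{12}=|z_1-z_2|$. For a large constant $a_1$, the average vanishes unless $\rho(\zeta_1,\zeta_2)\le a_1(r_{12}\vee\varepsilon)$. It is at most $Cr_{12}^{-D}$ if $r_{12}\ge4\varepsilon$. It is always at most $C\varepsilon^{-D}$, since the kernel has bounded integral in $p'$ and the balls have volume $c\varepsilon^{N+D}$. So the average is at most $CL_\varepsilon^{a_1}(\zeta_1,\zeta_2)$.

Take a finite $\varepsilon$-net of $F$. Let $\mu$ be a probability measure on the net that minimizes $e=\int L^{a_1}_\varepsilon\mu\,d\mu$. The first variation gives $L_\varepsilon^{a_1}\mu\ge e$ on the net. Hence $L^{a_2}_\varepsilon\mu\ge2^{-D}e$ on $F$, for a larger constant $a_2$. Lemma \ref{weak} yields $\cN(F)\le C/e$.

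Now spread each atom of $\mu$ uniformly over its $\varepsilon$-ball. This gives a density $f$ on $F^\varepsilon$, and $\cE_1(f)\le Ce$ by (\ref{narrow}) and the first paragraph. So $\cN(F)\le C/\cE_1(f)$. Let $\varepsilon\to0$. \qed

Taking $R=0$ and using Lemma \ref{lower}, we get $\cC(F)\asymp\E|S_V(F)|$. Since $V$ is defined on all of $\R^N$, this holds over any fixed box. In particular, for finite unions of compact sets over such a box,
\begin{equation}\label{subadd}
\cC\Big(\bigcup_iF_i\Big)\le C\sum_i\cC(F_i).
\end{equation}

\subsection{The main results}

\begin{theorem}\label{main}
Let $0<H<1$ and $0<\beta<d\wedge(2H+1)$, and assume (\ref{A}). There is a constant $C$ such that, for every compact $F\subset U_0\times\{p\in\cP:|p|\le M\}$,
\[
C^{-1}\cC(F)\le\PP\big((z,\T_zu)\in F\text{ for some }z\big)\le C\,\cC(F).
\]
The upper bound holds for every compact $F\subset U_0\times\cP$.
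\end{theorem}

\pf By Proposition \ref{decomp}, we may take $u=\kappa\Pi+X$ with $X=\kappa V+R$. The field $X$ is nondegenerate. If $\varphi$ is the Gaussian density of $\kappa\Pi$, the probability in the statement equals
\begin{equation}\label{repr}
\E\int_{S_X(F)}\varphi(y)\,dy .
\end{equation}
The function $(z,p)\mapsto\E\varphi(p-\T_zX)$ is continuous and positive. So Lemma \ref{lower} gives the lower bound, for $p$ in any fixed bounded set.

For the upper bound, let $L=1/\tau_0$ and condition on $R$. The set $F_R=\{(z,p-\T_zR):(z,p)\in F\}$ is compact. Apply Proposition \ref{upper} to $\kappa V$, and Lemma \ref{lower} to $LV$:
\[
\cN_{\kappa V}(F_R)\le C\,\cC(F_R)\le C\,\cN_{LV}(F_R).
\]
Square and average over $R$. Then apply Proposition \ref{upper} to $LV+R=L(V+\tau_0R)$. This gives
\begin{equation}\label{L2}
\cN_X(F)\le C\,\cN_{LV+R}(F)\le C\,\cC(F).
\end{equation}
Since $\varphi$ is bounded, (\ref{repr}) and (\ref{L2}) finish the proof. \qed

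\begin{theorem}\label{box}
Under the same assumptions, let $I\times J\subset U_0$ be compact with nonempty interior. There is a constant $C$ such that, for every compact $A\subset[-M,M]^k$,
\[
C^{-1}\cC^*(A)\le\PP\big(u(I\times J)\cap A\ne\emptyset\big)\le C\,\cC^*(A).
\]
If $\beta>2H-1$, then $\cC^*(A)\asymp\Capa_{k-\frac{2(d+1)}{2H+1-\beta}}(A)$.
\end{theorem}

\pf Write $F_s=F_s(I\times J,A)$. The capacity $\cC$ is invariant under $(z,p)\mapsto(z+h,p(\cdot-h))$. Finitely many translates of $I\times J$ cover the unit cube, so (\ref{subadd}) gives $\cC^*(A)\le C\,\cC(F_1)$. The lower bound now follows from Theorem \ref{main}.

For $s\ge1$, the image of a density $f$ under $(z,p)\mapsto(sz,p(\cdot/s))$ has energy $s^{-D}\cE_{s^{2\alpha}}(f)$. By Lemma \ref{doubling}, this is at most $Cs^C\cE_1(f)$. Cover $I\times J$ by $Cs^N$ cubes of side $1/s$ and dilate each to a unit cube. By (\ref{subadd}),
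\begin{equation}\label{poly}
\cC(F_s)\le Cs^C\,\cC^*(A).
\end{equation}
For $n=0$, the upper bound follows with $s=1$.

Let $n=1$. If $\sup_U|\nabla(X+y)|\ge s$, then $|\nabla y|\ge s/2$ or $\sup_U|\nabla X|\ge s/2$. The Gaussian tail of this last supremum, the Cauchy--Schwarz inequality and (\ref{L2}) give
\begin{align*}
\PP\Big(\text{a jet of $u$ lies in }F_{2s},\ \sup_U|\nabla u|\ge s\Big)
&\le C\,\E\Big[|S_X(F_{2s})|\big(e^{-cs^2}+1_{\{\sup_U|\nabla X|\ge s/2\}}\big)\Big]\\
&\le Ce^{-cs^2}\cC(F_{2s}).
\end{align*}
Sum over $s=1,2,4,\dots$, add the probability of meeting $F_1$, and use (\ref{poly}). This proves the upper bound.

Finally, let $\alpha<1$. By polar coordinates, the integral of $K_1$ over $z,z'\in[0,1]^N$ is comparable, on bounded sets, to the kernel defining $\Capa_{k-N/\alpha}$. Mollifying a measure on $A$ increases its energy for that kernel by at most a constant factor. Taking products with the uniform density on $[0,1]^N$, we get $\cC^*(A)\ge c\,\Capa_{k-N/\alpha}(A)$.

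Conversely, let $f$ be a density on $([0,1]^N\times A)^\varepsilon$, with second marginal $f_2$. Let $\bar f$ be the average of its translates in $z$ over $[-3,3]^N$. Then $\bar f\ge6^{-N}1_{[0,1]^N}\otimes f_2$. By (\ref{planch}), $\cQ_1$ is a nonnegative quadratic form, hence convex. It is also translation invariant and has a nonnegative kernel. Therefore
\[
\cQ_1\big(1_{[0,1]^N}\otimes f_2\big)\le C\cQ_1(\bar f)\le C\cQ_1(f).
\]
Since $\cQ_1\asymp\cE_1$, the Riesz energy of $f_2$ is at most $C\cE_1(f)$. Let $\varepsilon\to0$, take a weak limit of the measures $f_2$, and use lower semicontinuity of the energy. This gives $\cC^*(A)\le C\,\Capa_{k-N/\alpha}(A)$. \qed

\begin{remark}\rm
\begin{itemize}
\item Theorem \ref{box} extends to Borel sets $A$, with capacities defined as suprema over compact subsets. Indeed, the hitting functional of a random compact set is a Choquet capacity.
\item Let $E\subset U_0$ be any compact set. By Theorem \ref{main}, $u(E)$ meets $A$ with positive probability if and only if $\cC(F_s(E,A))>0$ for some $s$. If $\alpha<1$, this probability is comparable to $\cC(E\times A)$, uniformly in $E$ and $A\subset[-M,M]^k$.
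\item The polar sets depend on $(H,\beta)$ only through $2H-\beta$. If $\alpha<1$, points are polar exactly when $k\ge N/\alpha$.
\end{itemize}
\end{remark}

\subsection{Sharpness}

For $\alpha>1$, one might hope to remove the gradient from the criterion by using a radial kernel or integral geometry. Neither works.

\begin{prop}\label{features}
Let $\alpha>1$ and $d\ge2$.
\begin{itemize}
\item[(i)] The class of compact polar sets is invariant under $C^2$ diffeomorphisms of $\R^k$.
\item[(ii)] If $k>N$, it is not the class of sets of zero capacity for any kernel $g(|y-y'|)$ with $g\ge0$ nonincreasing.
\item[(iii)] If $k=N+1$, it is not the class of compact sets missed by almost every affine $N$-plane.
\end{itemize}
\end{prop}

\pf (i) A $C^2$ diffeomorphism $\Phi$ acts on jets by the $C^1$ diffeomorphism $(z,p)\mapsto(z,\widetilde p)$, where $\widetilde p=\T_z(\Phi\circ p)$. On bounded sets, Taylor's formula gives
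\[
|(\widetilde p-\widetilde p\,')(\bar z)|\le C\big(|(p-p')(\bar z)|+r^2\big),\qquad
|\nabla(\widetilde p-\widetilde p\,')|\le C\big(|\nabla(p-p')|+|(p-p')(\bar z)|+r\big).
\]
Hence $\|\widetilde p-\widetilde p\,'\|_{\bar z,r}\le C(1+\|p-p'\|_{\bar z,r})$, and the same holds for $\Phi^{-1}$. By Lemma \ref{doubling}, energies change by bounded factors. Now apply Theorem \ref{main} to the sets $F_s(U_0,A)$.

(ii) Put $m=k-N$ and $A_0=\{0\}^N\times[0,1]^m$, and write $u=\kappa\Pi+X$. Given $X$, choose an affine map $y$ such that $X+y$ crosses $A_0$ transversally at its center, at an interior point of $U_0$. The crossing persists for nearby $y$, so $A_0$ is not polar. On the other hand, every compact Lebesgue-null set $A\subset A_0$ is polar. Indeed, given $X$ and $\nabla\Pi$, the values of $\Pi(0)$ that produce a hit form a Lipschitz image of $U_0\times A$, which is a null subset of $\R^{N+m}$.

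Suppose that $A_0$ has positive $g$-capacity. Every probability measure $\mu$ on $A_0$ satisfies $\mu^{\otimes2}(|y-y'|\le s)\ge cs^m$ for $s\le1$. Hence $\sum_ig(2^{-i-1})2^{-im}<\infty$. Choose an infinite set $\Sigma\subset\mathbb N$ so sparse that the series still converges when its terms are multiplied by $2^{m\#(\Sigma\cap[1,i])}$. The points of $A_0$ whose binary digits vanish at all positions in $\Sigma$ form a compact null set, and its natural measure has finite $g$-energy. This set is polar and has positive $g$-capacity.

(iii) By a theorem of Mattila \cite{Ma}, there are a smooth diffeomorphism of the plane and a compact set missed by almost every line, whose image is not missed by almost every line. A subset of $\R^2\times\{0\}$ is missed by almost every hyperplane of $\R^k$ exactly when it is missed by almost every line of $\R^2$. So this property is not invariant under diffeomorphisms of $\R^k$, whereas polarity is, by (i). \qed

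\begin{prop}\label{sharp}
Let $k=1$. If $\alpha=1$, the upper bound in Theorem \ref{main} is false. If $\alpha>1$ and $d=1$, the lower bound is false.
\end{prop}

\pf Let $\alpha=1$ and $F=([t_0,T]\times\{0\})\times\{0\}$. The bounds (\ref{incr}) and (\ref{smooth}) remain valid. Thus $u$ is continuous, and the vector $(u(t_0,0),u(T,0))$ has a nonsingular covariance. Its two entries have opposite signs with positive probability, and then $F$ is hit.

Now let $X(z)=\Theta\cdot z$, where $\Theta=(\Theta_0,\dots,\Theta_d)$ is centered Gaussian with covariance $\frac12\mathrm{Id}$. The density of $\Delta_X$ is $\pi^{-1/2}K_1$. For a density $f$ on $F^\varepsilon$, define $Z$ as in Lemma \ref{lower}. Since $\int Z=1$,
\[
\pi^{-1/2}\cE_1(f)=\E\int Z^2\ge\E\frac1{|S_X(F^\varepsilon)|}\ \longrightarrow\ \E\frac1{(T-t_0)|\Theta_0|}=\infty\qquad(\varepsilon\to0).
\]
Hence $\cC(F)=0$.

Next let $\alpha>1$, $d=1$ and $v=(\partial_t-\partial_x)u$. We have $(\partial_t-\partial_x)g_z=1_{(0,t)}(s)e^{i\xi(t-x-s)}$, so (\ref{interval}) gives
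\[
\E|v(t+h,x+h)-v(t,x)|^2\le Ch^{2\gamma+1}.
\]
Choose a compact subset $E$ of a segment $\{t-x=\mathrm{const}\}$ in $U_0$, of Hausdorff dimension strictly between $\gamma$ and $\gamma+\frac12$. Along this segment, $v$ is H\"older continuous of every order below $\gamma+\frac12$. Its one-point densities are bounded, by Proposition \ref{decomp}. A covering of $E$ therefore shows that, almost surely, $v$ has no zero on $E$. So the set
\[
F=\{(z,p):z\in E,\ (\partial_t-\partial_x)p=0,\ |p|\le1\}
\]
is almost surely not hit.

Take product densities on $F^\varepsilon$ built from a mollified Frostman measure on $E$, a mollified point mass in the coordinate $(\partial_t-\partial_x)p$, and a fixed bounded density in the other two coordinates of $p$. Since $D=\alpha+2\gamma$, integrating $K_1$ in those two coordinates gives at most $Cr^{-\gamma}$. As $\dim E>\gamma$, the energies stay bounded when $\varepsilon\to0$. Hence $\cC(F)>0$. \qed

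\end{document}
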